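\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\concat}{{}^\frown}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem*{thm0}{Theorem}
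\newtheorem*{thmA}{Theorem \ref{noap}}
\newtheorem*{thmB}{Theorem \ref{main}}

\title[Building larger models with less stability and amalgamation]{Building larger models in local abstract elementary classes with less stability and amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazari-Armida and Yang proved, for $\lambda<2^{\aleph_0}$, that a $(<\lambda^+,\lambda)$-local abstract elementary class with amalgamation, no maximal model and stability in $\lambda$ has a model of cardinality $\lambda^{++}$. We weaken both amalgamation and stability. Whenever $\lambda<\lambda^{\aleph_0}$, amalgamation can be replaced by closure under intersections, so universal classes need no amalgamation. With amalgamation and $\lambda=\aleph_0$, only the types that cannot be extended have to be counted.

\begin{thm0}
Let $\K$ be an $(\aleph_0,\aleph_0)$-local abstract elementary class with $\LS(\K)=\aleph_0$ which has amalgamation and no maximal model in $\aleph_0$. If there are only countably many $\aleph_0$-algebraic types over each countable model, then $\K$ has a model of cardinality $\aleph_2$.
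\end{thm0}

The analogous statement for $\lambda$ is true if $\lambda^{\aleph_0}>\lambda^+$ and false if $\lambda^{\aleph_0}=\lambda$. Under GCH it is false for every uncountable $\lambda$. For $\lambda=\aleph_1$ and $2^{\aleph_0}=\aleph_2$, it is equivalent to the existence of a weak Kurepa tree.
\end{abstract}

\maketitle

\section{Introduction}

An abstract elementary class (AEC) need not satisfy the upward L\"owenheim-Skolem theorem, and it is a basic problem to find conditions on small models that produce larger ones. Much of the work on this problem was prompted by Grossberg's question \cite[Problem (5)]{sh576}, which asks whether categoricity in $\lambda$, together with some but few models in $\lambda^+$, gives a model in $\lambda^{++}$. One line of results replaces the number of models by stability-theoretic hypotheses. Shelah obtained a model in $\lambda^{++}$ from a good $\lambda$-frame \cite[II.4.13]{shbook}. Vasey obtained one from amalgamation, no maximal models, stability, categoricity and tameness \cite[12.1]{vaseyt}; see also \cite{shvas} for $\lambda=\aleph_0$. Mazari-Armida and Yang then dispensed with categoricity.

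\begin{fact}[{\cite[3.14]{may}}]\label{source}
Let $\K$ be a $(<\lambda^+,\lambda)$-local AEC, where $\LS(\K)\le\lambda<2^{\aleph_0}$. If $\K$ has amalgamation, no maximal model and stability in $\lambda$, then $\K_{\lambda^{++}}\neq\emptyset$.
\end{fact}

Two strengthenings are closest to our work. Mazari-Armida, Vasey and Yang \cite[3.6]{mvy} removed the assumption $\lambda<2^{\aleph_0}$ and weakened locality to continuity of splitting, keeping amalgamation and stability. In another direction, \cite{may} introduced \emph{stability for $\lambda$-algebraic types}, which bounds only the number of types that fail to have a non-algebraic extension to some larger model. This is much weaker than stability: every complete first-order theory has it. It suffices in Fact \ref{source} provided that there are fewer than $2^{\aleph_0}$ non-algebraic types over each model \cite[3.11]{may}, or that $\lambda^+<2^{\aleph_0}$ \cite[3.12]{may}.

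All of these results assume amalgamation in $\lambda$. Our first theorem shows that classes admitting intersections do not need it.

\begin{thmA}
Assume that $\K$ admits intersections or has amalgamation in $\lambda$, and that $\K$ is $(<\lambda^+,\lambda)$-local and has a model in $\lambda^+$. Each of the following implies that $\K$ has no maximal model in $\lambda^+$, and hence has a model in $\lambda^{++}$.
\begin{enumerate}
\item $\lambda<\lambda^{\aleph_0}$ and $\K$ is stable in $\lambda$.
\item $\K$ is stable for $\lambda$-algebraic types in $\lambda$ and $|\gS^{na}(M)|<\lambda^{\aleph_0}$ for all $M\in\K_\lambda$.
\item $\K$ is stable for $\lambda$-algebraic types in $\lambda$ and $\lambda^+<\lambda^{\aleph_0}$.
\end{enumerate}
\end{thmA}

The three parts contain \cite[3.14, 3.11, 3.12]{may} respectively. Since $\lambda^{\aleph_0}$ takes the place of $2^{\aleph_0}$, the first part also applies to every cardinal of countable cofinality.

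One would like to omit the side conditions in (2) and (3) altogether. Let $(*)_\lambda$ be the following statement.
\begin{quote}
Every $(<\lambda^+,\lambda)$-local AEC $\K$ with $\LS(\K)\le\lambda$ and $\K_\lambda\ne\emptyset$ which has amalgamation in $\lambda$, has no maximal model in $\lambda$ and is stable for $\lambda$-algebraic types in $\lambda$ has a model of cardinality $\lambda^{++}$.
\end{quote}
Our main theorem proves this for $\lambda=\aleph_0$ and describes how far it extends. A \emph{weak Kurepa tree} is a tree of height $\omega_1$ and cardinality $\aleph_1$ with more than $\aleph_1$ cofinal branches.

\begin{thmB}\
\begin{enumerate}
\item $(*)_{\aleph_0}$ holds.
\item $(*)_\lambda$ holds if $\lambda^{\aleph_0}>\lambda^+$ and fails if $\lambda^{\aleph_0}=\lambda$.
\item $(*)_{\aleph_1}$ holds if and only if either $2^{\aleph_0}>\aleph_2$, or $2^{\aleph_0}=\aleph_2$ and there is a weak Kurepa tree.
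\item Under GCH, $(*)_\lambda$ fails for every uncountable $\lambda$.
\end{enumerate}
\end{thmB}

So $\aleph_0$ is the only cardinal for which $(*)_\lambda$ is provable in ZFC. Part (1) is \cite[3.12]{may} for $\lambda=\aleph_0$ without the assumption that the continuum hypothesis fails. All the counterexamples are universal classes. We do not decide $(*)_\lambda$ in every case: when $\lambda\ge\aleph_2$ and $\lambda^{\aleph_0}=\lambda^+$ we have only negative results (see Question \ref{q}). We also keep locality throughout, so our theorems and \cite[3.6]{mvy} apply to different classes.

The proofs in \cite{may} and \cite{mvy} extend a canonical type along a chain of length $\lambda^+$, either a type with unique extensions or a non-splitting type. Under the hypotheses of $(*)_\lambda$ we cannot count on universal extensions or on a canonical type, and the danger is that a limit of extendible types is no longer extendible. We distinguish two cases. If splitting is always possible, we split as often as we can. The limit type then has too many conjugates to be $\lambda$-algebraic. Otherwise the sets of realizations of the relevant types are invariant up to sets of size $\lambda$. A $\lambda$-algebraic limit would then have a conjugate with no realization at all.

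Section 2 recalls the notions we use. Section 3 proves Theorem \ref{noap}, then the positive part of Theorem \ref{main}, and ends with the counterexamples.

\section{Preliminaries}

For background on AECs see \cite{baldwin}. Throughout, $\K$ is an AEC, $\lambda\ge\LS(\K)$ and $\K_\lambda\ne\emptyset$. We do not distinguish a model from its universe. A \emph{resolution} of $N\in\K_{\lambda^+}$ is a strictly increasing continuous chain $\langle M_i:i<\lambda^+\rangle$ in $\K_\lambda$ with union $N$. If $\K$ has no maximal model in $\lambda$, then $\K_{\lambda^+}\neq\emptyset$.

Galois types are defined as in \cite[2.2]{may}. Thus $\gtp(a/M,N)$ is the class of $(a,M,N)$ under the transitive closure of the relation ``the two triples can be amalgamated over $M$ so that their elements are identified''. We write $\gS(M)$ for the set of types over $M$ and $\gS^{na}(M)$ for the set of those with $a\notin M$. If $\K$ has amalgamation in $\lambda$, then triples in $\K_\lambda$ with the same type can be amalgamated in one step, within $\K_\lambda$.

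\begin{mydef}[{\cite[2.4, 3.1, 3.2]{may}}] Let $M\in\K_\lambda$.
\begin{enumerate}
\item A type $p\in\gS^{na}(M)$ is \emph{big}, or has the \emph{$\lambda$-extension property}, if it has an extension in $\gS^{na}(M')$ whenever $M\lea M'\in\K_\lambda$. Otherwise $p$ is \emph{$\lambda$-algebraic}.
\item $\K$ is \emph{stable in $\lambda$} if there are at most $\lambda$ types over each model in $\K_\lambda$. It is \emph{stable for $\lambda$-algebraic types in $\lambda$} if there are at most $\lambda$ many $\lambda$-algebraic types over each such model.
\item $\K$ is \emph{$(\kappa,\lambda)$-local} if, for every increasing continuous chain $\langle M_i:i<\kappa\rangle$ with union in $\K_\lambda$, a type over the union is determined by its restrictions to the $M_i$. It is \emph{$(<\lambda^+,\lambda)$-local} if this holds for all $\kappa\le\lambda$.
\end{enumerate}
\end{mydef}

By passing to a closed cofinal subsequence, $(<\lambda^+,\lambda)$-locality applies to chains indexed by any limit ordinal below $\lambda^+$.

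\begin{mydef}[{\cite{sh394}}]
Let $M\lea N$ be in $\K_\lambda$. A type $q\in\gS(N)$ \emph{splits over $M$} if there are $N^1,N^2$ with $M\lea N^\ell\lea N$ and an isomorphism $h:N^1\to N^2$ fixing $M$ pointwise such that $h(q\rest N^1)\ne q\rest N^2$.
\end{mydef}

If $q$ splits over $M$, then so does every extension of $q$.

\begin{mydef}[{\cite{bsh}}]
$\K$ \emph{admits intersections} if for all $N\in\K$ and $A\subseteq N$, the intersection $\cl^N(A)$ of all $M\lea N$ containing $A$ satisfies $\cl^N(A)\lea N$.
\end{mydef}

\begin{fact}[{\cite[\S1]{bsh}, \cite[\S2]{vaseyd}}]\label{inter}
Assume that $\K$ admits intersections.
\begin{enumerate}
\item If $A\subseteq N\lea N'$, then $\cl^N(A)=\cl^{N'}(A)$.
\item $\gtp(a_1/M,N_1)=\gtp(a_2/M,N_2)$ if and only if some isomorphism from $\cl^{N_1}(M\cup\{a_1\})$ onto $\cl^{N_2}(M\cup\{a_2\})$ fixes $M$ pointwise and sends $a_1$ to $a_2$.
\end{enumerate}
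\end{fact}

A \emph{universal class} is a class of structures closed under isomorphisms, substructures and unions of chains, ordered by the substructure relation. Universal classes admit intersections. Their types are determined by their finite restrictions \cite[3.7]{vaseyd}, so they are $(<\lambda^+,\lambda)$-local.

The next lemma is the usual passage from locality to coherent sequences of types; compare \cite{bsh} and \cite{vaseys}. We include the proof because we need it without amalgamation.

\begin{lem}\label{bound}
Assume that $\K$ is $(<\lambda^+,\lambda)$-local and either admits intersections or has amalgamation in $\lambda$. Let $\delta\le\lambda^+$ be a limit ordinal and let $\langle M_i:i\le\delta\rangle$ be increasing continuous, with $M_i\in\K_\lambda$ for $i<\delta$. Then every increasing sequence $\langle p_i\in\gS^{na}(M_i):i<\delta\rangle$ has an upper bound in $\gS^{na}(M_\delta)$.
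\end{lem}
\begin{proof}
We build an increasing continuous chain $\langle N_i:i<\delta\rangle$ in $\K_\lambda$, an increasing sequence of $\K$-embeddings $f_i:M_i\to N_i$, and $a\in N_0$, such that $\gtp(a/f_i[M_i],N_i)=f_i(p_i)$. If $\K$ admits intersections, we also require $N_i=\cl^{N_i}(f_i[M_i]\cup\{a\})$.

\fbox{Construction} The first step is clear. For the successor step write $p_{i+1}=\gtp(b/M_{i+1},N')$ with $N'\in\K_\lambda$. If $\K$ admits intersections, take $N'=\cl^{N'}(M_{i+1}\cup\{b\})$; Fact \ref{inter} then gives a $\K$-embedding $g:N_i\to N'$ with $g\circ f_i=\id$ and $g(a)=b$. Otherwise amalgamation gives such a $g$ after enlarging $N'$. Extend $g$ to an isomorphism $g':N_{i+1}\to N'$ with $N_i\lea N_{i+1}$, and let $f_{i+1}=(g')^{-1}\rest M_{i+1}$.

At a limit $j<\delta$ take unions. The pullback of $\gtp(a/f_j[M_j],N_j)$ along $f_j$ extends every $p_i$ with $i<j$, so it equals $p_j$ by locality. The requirement on closures is preserved by Fact \ref{inter}(1).

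\fbox{Enough} Take unions at $\delta$ and pull back the type of $a$. It is non-algebraic because $a\notin f_i[M_i]$ for all $i<\delta$.
\end{proof}

In particular, under these hypotheses, an increasing sequence of non-algebraic types along a resolution of $N\in\K_{\lambda^+}$ shows that $N$ is not maximal.

We also use a theorem of Kurepa.

\begin{fact}[{\cite[7.9]{kanamori}}]\label{kurepa}
A tree of height $\lambda^+$ all of whose levels have cardinality less than $\lambda$ has a cofinal branch.
\end{fact}

\section{Main results}

\subsection{Without amalgamation}

We begin by counting the types inside a maximal model.

\begin{lem}\label{count}
Assume that $\K$ admits intersections or has amalgamation in $\lambda$, is $(<\lambda^+,\lambda)$-local, and is stable for $\lambda$-algebraic types in $\lambda$. If $N\in\K_{\lambda^+}$ is maximal, then there is $M\lea N$ in $\K_\lambda$ with
\[\lambda^{\aleph_0}\le|\gS^{na}(M)|\le\lambda^+.\]
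\end{lem}
\begin{proof}
Fix a resolution $\langle M_i:i<\lambda^+\rangle$ of $N$. Let $T$ be the tree whose $i$th level is $\gS^{na}(M_i)$, ordered by extension. Every level is non-empty, and by Lemma \ref{bound} there is no cofinal branch. Call a node \emph{persistent} if it has extensions on all higher levels. A node that is not persistent is $\lambda$-algebraic, so each level has at most $\lambda$ such nodes.

We first show that every level has cardinality at most $\lambda^+$. There are at most $\lambda^+$ non-persistent nodes in all of $T$, and each has at most one restriction to a given level. So a level of cardinality greater than $\lambda^+$ would contain a node $p$ all of whose extensions in $T$, including $p$, are persistent. We could then build a cofinal branch through $p$, using persistence at successor steps and Lemma \ref{bound} at limits.

Next, for each $i$ there is $j>i$ such that no non-persistent node of level $i$ extends to level $j$. Every node of level $j$ then restricts to a persistent node of level $i$. It follows that persistent nodes exist, and that each of them has a persistent extension on every higher level. Apply Fact \ref{kurepa} to the tree of persistent extensions of a persistent node $p$. We find that $p$ has at least $\lambda$ persistent extensions on some level, and hence on all higher levels.

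We can therefore choose $i_0<i_1<\cdots$ and persistent nodes $p_s\in\gS^{na}(M_{i_n})$ for $s\in{}^n\lambda$, such that the $p_{s\concat\xi}$ for $\xi<\lambda$ are distinct extensions of $p_s$. Let $M=\bigcup_nM_{i_n}$, which is a member of the resolution. By Lemma \ref{bound}, each $\eta\in{}^\omega\lambda$ gives a type in $\gS^{na}(M)$ extending all the $p_{\eta\rest n}$. These types are distinct.
\end{proof}

\begin{thm}\label{noap}
Assume that $\K$ admits intersections or has amalgamation in $\lambda$, and that $\K$ is $(<\lambda^+,\lambda)$-local and has a model in $\lambda^+$. Each of the following implies that $\K$ has no maximal model in $\lambda^+$, and hence has a model in $\lambda^{++}$.
\begin{enumerate}
\item $\lambda<\lambda^{\aleph_0}$ and $\K$ is stable in $\lambda$.
\item $\K$ is stable for $\lambda$-algebraic types in $\lambda$ and $|\gS^{na}(M)|<\lambda^{\aleph_0}$ for all $M\in\K_\lambda$.
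\item $\K$ is stable for $\lambda$-algebraic types in $\lambda$ and $\lambda^+<\lambda^{\aleph_0}$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) implies (2). Under (2) or (3), Lemma \ref{count} rules out a maximal model in $\lambda^+$. The union of a strictly increasing chain of length $\lambda^{++}$ in $\K_{\lambda^+}$ is then as required.
\end{proof}

\begin{cor}
Let $\K$ be a universal class with $\LS(\K)\le\lambda<\lambda^{\aleph_0}$. If $\K$ is stable in $\lambda$ and has a model in $\lambda^+$, then it has a model in $\lambda^{++}$.
\end{cor}

\begin{remark}
Two familiar classes show that the remaining hypotheses have a role. Both are ordered by end extension and admit intersections.
\begin{enumerate}
\item Take the dense linear orders without a least element in which every point has countably many predecessors, including the empty order. By Fact \ref{inter} there are at most three non-algebraic types over a countable model. There is a model in $\aleph_1$ but none in $\aleph_2$. So locality cannot be omitted from Theorem \ref{noap}.
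\item The well-orders of type at most $\lambda^+$ form a $(<\lambda^+,\lambda)$-local class with amalgamation, with no maximal model in $\lambda$ and with no model in $\lambda^{++}$. So stability for $\lambda$-algebraic types cannot be omitted from Theorem \ref{noap} or from $(*)_\lambda$.
\end{enumerate}
\end{remark}

\subsection{Without stability}

Lemma \ref{count} leaves the case in which there are exactly $\lambda^+=\lambda^{\aleph_0}$ types. Here we use the automorphisms that amalgamation provides. The following is assumed from now through Lemma \ref{exlong}.

\begin{hypothesis}\label{hyp}
$\K$ has amalgamation in $\lambda$, is $(<\lambda^+,\lambda)$-local and is stable for $\lambda$-algebraic types in $\lambda$. Moreover, $\C\in\K_{\lambda^+}$ is a maximal model.
\end{hypothesis}

A \emph{small model} is an $M\lea\C$ in $\K_\lambda$. By coherence, every inclusion between small models is a $\lea$-inclusion. Unless stated otherwise, types are over small models. We write $p(\C)$ for the set of realizations of $p$ in $\C$, and $\Aut_M(\C)$ for the group of automorphisms fixing $M$ pointwise. Let $\acl(M)$ be the union of the orbits of $\Aut_M(\C)$ of cardinality at most $\lambda$. The operator $\acl$ is monotone and commutes with automorphisms.

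\begin{lem}\label{basic}
Let $M$ be a small model.
\begin{enumerate}
\item Every $\K$-embedding of $M$ into $\C$ extends to an automorphism of $\C$. The map $p\mapsto p(\C)$ is a bijection from $\gS(M)$ onto the set of orbits of $\Aut_M(\C)$.
\item $\gtp(a/M,\C)$ is big if and only if $a\notin\acl(M)$. Moreover, $|\acl(M)|\le\lambda$.
\item A big type over $M$ has a big extension over every small model containing $M$. It has two distinct big extensions over some small model.
\item Let $\delta<\lambda^+$ be a limit ordinal and let $\langle M_i:i<\delta\rangle$ be an increasing chain of small models. Suppose that $g_i\in\Aut(\C)$ and $g_j\rest M_i=g_i\rest M_i$ for $i<j<\delta$. Then some $g\in\Aut(\C)$ agrees with $g_i$ on $M_i$ for all $i$. For such a $g$, we have $g[r(\C)]=g_i[r(\C)]$ for all $r\in\gS(M_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Any $N\in\K_\lambda$ extending $M$ can be amalgamated with $\C$ over $M$, by repeated amalgamation along a resolution of $\C$. Since $\C$ is maximal, $N$ embeds into $\C$ over $M$. Now (1) follows by the usual back-and-forth argument.

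If $|p(\C)|\le\lambda$, then $p$ has no non-algebraic extension to a small model containing $M\cup p(\C)$. If $|p(\C)|=\lambda^+$, then $p$ has a realization outside any given small model, so $p$ is big by the previous paragraph. The bound on $\acl(M)$ follows from stability for $\lambda$-algebraic types. This proves (2).

For (3), extend $p$ to $N$ by taking the type of an element of $p(\C)\setminus\acl(N)$. If big extensions of $p$ were always unique, they would form an increasing sequence along a resolution of $\C$ starting at $M$. By Lemma \ref{bound} this contradicts maximality. (This is the argument of \cite[3.11]{may}.)

For (4), apply (1) to $\bigcup_i g_i\rest M_i$, and note that $g_i^{-1}g$ fixes $M_i$ pointwise.
\end{proof}

We call an automorphism $g$ as in (4) a \emph{limit} of the $g_i$. Limits of types that split repeatedly are handled by a version of Shelah's tree argument for splitting \cite[3.3]{sh394}.

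\begin{lem}\label{split}
Let $\theta\le\lambda$ be an infinite regular cardinal. Suppose that there is $B\subseteq{}^\theta2$ such that $|B|>\lambda$ and $|\{\eta\rest i:\eta\in B,\ i<\theta\}|\le\lambda$. Let $\langle M_i:i\le\theta\rangle$ be an increasing continuous chain of small models and let $q\in\gS(M_\theta)$. If $q\rest M_{i+1}$ splits over $M_i$ for every $i<\theta$, then $q$ is big.
\end{lem}
\begin{proof}
Choose $h_i\in\Aut_{M_i}(\C)$ and small models $N^1_i,N^2_i\lea M_{i+1}$ such that $h_i[N^1_i]=N^2_i$ and $h_i(q\rest N^1_i)\ne q\rest N^2_i$. Define $g_s\in\Aut(\C)$ for $s\in{}^{\le\theta}2$ as follows. Start with the identity, put
\[g_{s\concat0}=g_s,\qquad g_{s\concat1}=g_sh_{\ell(s)},\]
and take limits at limit lengths. Thus $g_t$ and $g_s$ agree on $M_{\ell(s)}$ whenever $s\subseteq t$. By the assumption on $B$, a single small model $N$ contains $g_\eta[M_\theta]$ for all $\eta\in B$.

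Let $a$ realize $q$. Suppose that $\eta,\nu\in B$ extend $s\concat0$ and $s\concat1$ respectively, and let $i=\ell(s)$. On $M_{i+1}$, the map $g_s^{-1}g_\eta$ is the identity, while $g_s^{-1}g_\nu$ agrees with $h_i$. Hence $g_s^{-1}g_\eta(a)$ realizes $q\rest N^2_i$ and $g_s^{-1}g_\nu(a)$ realizes $h_i(q\rest N^1_i)$. So the elements $g_\eta(a)$ for $\eta\in B$ are distinct. If $a$ belonged to $\acl(M_\theta)$, they would all belong to $\acl(N)$, which has cardinality at most $\lambda$.
\end{proof}

We turn to types for which no further splitting is available.

\begin{mydef}
A big type $p\in\gS(M)$ is \emph{unsplittable} if no big extension of $p$ splits over $M$.
\end{mydef}

A big extension of an unsplittable type is again unsplittable, since splitting over a larger model implies splitting over a smaller one.

\begin{lem}\label{almost}
Let $p\in\gS(M)$ be unsplittable, let $q\in\gS(N)$ be a big extension of $p$, and let $g\in\Aut_M(\C)$. If $N'$ is a small model containing $N\cup g[N]$, then
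\[g[q(\C)]\setminus\acl(N')=q(\C)\setminus\acl(N').\]
\end{lem}
\begin{proof}
Both sets are contained in $p(\C)$. Let $b\in p(\C)\setminus\acl(N')$ and $r=\gtp(b/N',\C)$. Then $r$ is a big extension of $p$, so $g(r\rest N)=r\rest g[N]$. Hence $b$ realizes $q$ if and only if it realizes $g(q)$.
\end{proof}

\begin{mydef}
An extension $q$ of $p\in\gS(M)$ is a \emph{long extension of $p$} if for every $X\subseteq\C$ of cardinality at most $\lambda$ there is $g\in\Aut_M(\C)$ with $g[q(\C)]\cap X=\emptyset$.
\end{mydef}

Any extension of a long extension of $p$ is a long extension of $p$. The next lemma is the counterpart of Lemma \ref{split} for unsplittable types.

\begin{lem}\label{longlim}
Let $\delta<\lambda^+$ be a limit ordinal, let $\langle M_i:i\le\delta\rangle$ be an increasing continuous chain of small models, and let $q\in\gS(M_\delta)$. Suppose that $q\rest M_0$ is unsplittable and that $q\rest M_{i+1}$ is a big long extension of $q\rest M_i$ for every $i<\delta$. Then $q$ is big.
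\end{lem}
\begin{proof}
Let $Q_i=(q\rest M_i)(\C)$ and $Q=q(\C)$. By locality, $Q=\bigcap_{i<\delta}Q_i$. Suppose that $|Q|\le\lambda$. We build $g_i\in\Aut_{M_0}(\C)$ for $i\le\delta$ such that:
\begin{enumerate}
\item $g_j\rest M_i=g_i\rest M_i$ for $i<j\le\delta$;
\item for $i<\delta$, the set $g_{i+1}[Q_{i+1}]$ is disjoint from $X_i:=Q\cup(g_i[Q_i]\setminus Q_i)$.
\end{enumerate}

\fbox{Construction} Let $g_0=\id$ and take limits at limit stages. Given $g_i$, Lemma \ref{almost} shows that $|X_i|\le\lambda$. So there is $\sigma\in\Aut_{M_i}(\C)$ with $\sigma[Q_{i+1}]\cap g_i^{-1}[X_i]=\emptyset$. Put $g_{i+1}=g_i\sigma$.

\fbox{Enough} Since $Q\ne\emptyset$, we can pick $b\in g_\delta[Q]$. For every $i<\delta$ we have $b\in g_\delta[Q_i]=g_i[Q_i]$. By (2), $b$ belongs to none of the $X_i$. Hence $b\in Q_i$ for all $i<\delta$. But then $b\in Q\subseteq X_0$, a contradiction.
\end{proof}

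It remains to find big long extensions. The following criterion is a variant of the standard construction of universal extensions \cite[2.9]{gv}.

\begin{lem}\label{exclude}
Let $\langle M_i:i<\lambda\rangle$ be an increasing chain of small models, let $q$ be a type over its union, and let $Q_i=(q\rest M_i)(\C)$. If $Q_{i+1}\ne Q_i$ for all $i<\lambda$, then $q$ is a long extension of $q\rest M_0$.
\end{lem}
\begin{proof}
Let $X\subseteq\{c_i:i<\lambda\}$. We build $g_i\in\Aut_{M_0}(\C)$ for $i\le\lambda$ such that $g_j\rest M_i=g_i\rest M_i$ for $i<j$, and $c_i\notin g_{i+1}[Q_{i+1}]$. Start with the identity and take limits at limit stages.

Given $g_i$, let $d=g_i^{-1}(c_i)$. If $d\notin Q_i$, put $g_{i+1}=g_i$. Otherwise choose $d'\in Q_i\setminus Q_{i+1}$ and $\sigma\in\Aut_{M_i}(\C)$ with $\sigma(d')=d$, and put $g_{i+1}=g_i\sigma$. In the end $g_\lambda[q(\C)]$ is disjoint from $X$.
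\end{proof}

The second half of the next proof adapts the treatment of chains of countable homogeneous models in Vaught's two-cardinal theorem. It produces a chain of length $\omega_1$, which is the reason for the restriction on $\lambda$.

\begin{lem}\label{exlong}
Suppose that $\lambda\le\aleph_1$ and $\lambda<2^{\aleph_0}$. Then every unsplittable type has a big long extension.
\end{lem}
\begin{proof}
Let $p\in\gS(M)$ be unsplittable. Using Lemma \ref{basic}, build an increasing chain of small models $\langle U_n:n<\omega\rangle$, an increasing chain of subgroups $\Gamma_n$ of $\Aut_M(\C)$ of cardinality at most $\lambda$, and big types $p_s\in\gS(U_n)$ for $s\in{}^n2$, such that:
\begin{enumerate}
\item $U_0=M$ and $p_{\langle\rangle}=p$;
\item $p_{s\concat0}$ and $p_{s\concat1}$ are distinct extensions of $p_s$;
\item $U_{n+1}$ contains $\acl(U_n)$, the sets $\gamma[U_n]$ for $\gamma\in\Gamma_n$, and a realization of each $p_s$ with $s\in{}^n2$;
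\item if $m\le n$ and $b,c\in U_n$ have the same type over $U_m$, then some $\gamma\in\Gamma_{n+1}$ fixes $U_m$ pointwise and sends $b$ to $c$.
\end{enumerate}
Let $U=\bigcup_nU_n$ and $\Gamma=\bigcup_n\Gamma_n$. By Lemma \ref{bound}, the branches of this tree of types give $2^{\aleph_0}$ distinct members of $\gS^{na}(U)$. At most $\lambda$ of them are $\lambda$-algebraic, so one of them, say $q$, is big. Put $Q_n=(q\rest U_n)(\C)$ and $Q=q(\C)$. By locality $Q=\bigcap_nQ_n$, and by (2) the $Q_n$ strictly decrease. If $\lambda=\aleph_0$, Lemma \ref{exclude} finishes the proof.

Assume now that $\lambda=\aleph_1$. Let $E$ be the set of automorphisms of $\C$ that agree on each $U_n$ with some element of $\Gamma$ (depending on $n$). By (3), every member of $E$ maps each $U_n$ into some $U_k$. So $E$ is closed under composition and its members map $U$ into $U$. By (3) and Lemma \ref{almost}, we have $\gamma[Q_n]\setminus U=Q_n\setminus U$ for all $\gamma\in\Gamma$. The same then holds for members of $E$. Intersecting over $n$, and using $Q\cap U=\emptyset$, we get
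\begin{equation}\tag{$\dagger$}
e[Q]\setminus U=Q\qquad\text{for every }e\in E.
\end{equation}

\underline{Claim 1}: There is $h\in E$ with $h[Q]\cap U\ne\emptyset$.

Fix $c\in Q_0\cap U$ and let $\gamma_0=\id$. Suppose that $\gamma_n\in\Gamma$ satisfies $c\in\gamma_n[Q_n]$. Then $\gamma_n^{-1}(c)\in Q_n\cap U$. Choose $b\in Q_{n+1}\cap U$. By (4), some $\sigma\in\Gamma$ fixes $U_n$ pointwise and sends $b$ to $\gamma_n^{-1}(c)$. Put $\gamma_{n+1}=\gamma_n\sigma$. A limit $h$ of the $\gamma_n$ belongs to $E$, and $c\in\bigcap_nh[Q_n]=h[Q]$. This proves the claim.

\underline{Claim 2}: There are $\varphi_i\in\Aut(\C)$ for $i<\omega_1$ such that $\varphi_0=\id$, $\varphi_{i+1}=\varphi_ih^{-1}$, and $\varphi_j^{-1}\varphi_i\in E$ whenever $i\le j$.

Only the limit step needs an argument. Let $i_0<i_1<\cdots$ be cofinal in $j$. Since members of $E$ map each $U_n$ into some $U_k$, we can choose $n_0<n_1<\cdots$ so that the models $Y_m=\varphi_{i_m}[U_{n_m}]$ increase and $\varphi_{i_l}[U_m]\subseteq Y_m$ for all $l\le m$. Let $\tau_m\in\Gamma$ agree with $\varphi_{i_{m+1}}^{-1}\varphi_{i_m}$ on $U_{n_m}$, and put
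\[\psi_m=\tau_0^{-1}\cdots\tau_{m-1}^{-1}\varphi_{i_m}^{-1}.\]
Then $\psi_{m+1}$ and $\psi_m$ agree on $Y_m$. Let $\varphi_j^{-1}$ be a limit of the $\psi_m$.

Given $i<j$ and $n<\omega$, choose $l$ with $i\le i_l$, then $k$ with $\varphi_i[U_n]\subseteq\varphi_{i_l}[U_k]$, and then $m\ge k,l$. We have $\varphi_i[U_n]\subseteq Y_m$. So $\varphi_j^{-1}\varphi_i$ agrees on $U_n$ with $\psi_m\varphi_i$, which is in $E$. Hence $\varphi_j^{-1}\varphi_i\in E$, proving the claim.

Let $V_i=\varphi_i[U]$ and $R_i=\varphi_i[Q]$. The $V_i$ form an increasing chain of small models, and $R_i$ is the set of realizations of $\varphi_i(q)\in\gS(V_i)$. By $(\dagger)$,
\[R_i\setminus V_j=R_j\qquad\text{for }i\le j<\omega_1.\]
Also $R_i\cap V_{i+1}=\varphi_{i+1}[h[Q]\cap U]\ne\emptyset$, so $R_{i+1}\ne R_i$. Let $V=\bigcup_{i<\omega_1}V_i$ and choose $b\in Q\setminus\acl(V)$. Then $b\in R_0\setminus V_i=R_i$ for every $i$. Thus $r=\gtp(b/V,\C)$ is big and $(r\rest V_i)(\C)=R_i$. By Lemma \ref{exclude}, $r$ is a long extension of $q$, and hence of $p$.
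\end{proof}

We now drop Hypothesis \ref{hyp} and put the two cases together.

\begin{thm}\label{nostab}
Suppose either that $\lambda=\aleph_0$, or that $\lambda=\aleph_1<2^{\aleph_0}$ and there is a weak Kurepa tree. If $\K$ has amalgamation in $\lambda$, is $(<\lambda^+,\lambda)$-local and is stable for $\lambda$-algebraic types in $\lambda$, then $\K$ has no maximal model in $\lambda^+$.
\end{thm}
\begin{proof}
First, a set $B$ as in Lemma \ref{split} exists for every infinite regular $\theta\le\lambda$. For $\theta=\omega$ take $B={}^\omega2$. For $\theta=\omega_1$, take the characteristic functions of the cofinal branches of a weak Kurepa tree with underlying set $\omega_1$. For $\alpha<\omega_1$, all the nodes in $\alpha$ lie below some level, and the node of a branch on that level determines the intersection of the branch with $\alpha$. So these functions have only $\aleph_1$ proper initial segments.

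Suppose that $\C=\{c_i:i<\lambda^+\}\in\K_{\lambda^+}$ is maximal, so that Hypothesis \ref{hyp} holds. Say that we are in Case A if there is no unsplittable type, and in Case B otherwise. We build an increasing continuous chain of small models $\langle M_i:i<\lambda^+\rangle$ and an increasing sequence of big types $p_i\in\gS(M_i)$ such that:
\begin{enumerate}
\item $c_i\in M_{i+1}$ and $M_{i+1}\ne M_i$;
\item in Case A, $p_{i+1}$ splits over $M_i$;
\item in Case B, $p_0$ is unsplittable and $p_{i+1}$ is a long extension of $p_i$.
\end{enumerate}

\fbox{Construction} Big types exist by Lemma \ref{basic}(2), so we can start. At a successor step in Case A, $p_i$ has a big extension that splits over $M_i$. In Case B, $p_i$ is unsplittable and has a big long extension by Lemma \ref{exlong}. In either case we extend further by Lemma \ref{basic}(3) to ensure (1).

At a limit $\delta$, let $p_\delta$ be an upper bound given by Lemma \ref{bound}. In Case B it is big by Lemma \ref{longlim}. In Case A, take a strictly increasing continuous sequence $\langle i_\xi:\xi<\cf\delta\rangle$ cofinal in $\delta$. Each $p_{i_{\xi+1}}$ extends $p_{i_\xi+1}$ and therefore splits over $M_{i_\xi}$. So $p_\delta$ is big by Lemma \ref{split}.

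\fbox{Enough} The $M_i$ form a resolution of $\C$. By Lemma \ref{bound} there is a non-algebraic type over $\C$, contradicting maximality.
\end{proof}

\subsection{Counterexamples}

The classes below consist of the subspaces of a complete ultrametric group. As in a valued field, the structure records the position and the value of the leading term of each difference.

\begin{thm}\label{example}
Let $\theta\le\lambda$ be an infinite regular cardinal with $\lambda^\theta\le\lambda^+$. Suppose that every tree of height $\theta$ with at most $\lambda$ nodes has at most $\lambda$ cofinal branches. Then $(*)_\lambda$ fails, and the counterexample can be taken to be a universal class with amalgamation and joint embedding.
\end{thm}
\begin{proof}
Let $G$ be an abelian group of cardinality $\lambda^+$ and let $D={}^\theta G$. By Hausdorff's formula, $|D|=\lambda^+\cdot\lambda^\theta=\lambda^+$. For distinct $a,b\in D$, let
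\[d(a,b)=(i,a(i)-b(i)),\qquad\text{where $i$ is least with }a(i)\ne b(i).\]
Fix an injection $e:\theta\times G\to\mathcal P(\lambda)$. Give $D$ the binary relations $R_\xi$ for $\xi<\lambda$, where $R_\xi(a,b)$ holds if $a\ne b$ and $\xi\in e(d(a,b))$. The embeddings between substructures of $D$ are exactly the injections that preserve $d$. Let $\K$ be the class of structures that embed into $D$, ordered by the substructure relation.

\underline{Claim}: If $A\subseteq D$, then every embedding $f:A\to D$ extends to an automorphism of $D$.

For $i<\theta$ and $s\in{}^iG$, put $t(s)=f(b)(i)-b(i)$ if some $b\in A$ extends $s$, and $t(s)=0$ otherwise. This is well defined: if $b,c\in A$ both extend $s$, then $f(b)(i)-f(c)(i)=b(i)-c(i)$ because $f$ preserves $d$. Define
\[F(a)(i)=a(i)+t(a\rest i).\]
Then $F$ extends $f$, is injective and preserves $d$. It is onto, since the equation $F(a)=a'$ can be solved for $a(i)$ by recursion on $i$. This proves the claim.

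By the claim, whenever $M\subseteq N$ are in $\K$, every embedding of $M$ into $D$ extends to $N$. It follows by induction along a chain that $\K$ is closed under unions of chains. So $\K$ is a universal class with $\LS(\K)\le\lambda$, and in particular it is $(<\lambda^+,\lambda)$-local. The same extension property gives amalgamation and joint embedding. Since $|D|=\lambda^+$, there is no maximal model in $\lambda$ and no model in $\lambda^{++}$.

It remains to count the $\lambda$-algebraic types over a substructure $M\subseteq D$ of cardinality $\lambda$. Every type over $M$ is realized in $D$. Let $T=\{b\rest i:b\in M,\ i<\theta\}$. Suppose that $a\in D$ and $a\rest i\notin T$ for some $i<\theta$. Each of the $\lambda^+$ elements $a'$ extending $a\rest i$ lies outside $M$ and satisfies $d(a',b)=d(a,b)$ for all $b\in M$. By the claim they all realize $\gtp(a/M,D)$. Every extension of $M$ in $\K_\lambda$ embeds into $D$ over $M$, and its image misses one of these elements. So the type is big.

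Thus a $\lambda$-algebraic type over $M$ can be realized only by cofinal branches of $T$, and there are at most $\lambda$ of these.
\end{proof}

\begin{remark}
If $a\notin M$ is a cofinal branch of $T$, then $a$ is the only realization of its type in $D$, so this type is $\lambda$-algebraic. Hence these classes are stable for $\lambda$-algebraic types and do have such types. An example with this property was asked for in \cite[Question 3.5]{may}.
\end{remark}

We can now prove the main theorem.

\begin{thm}\label{main}\
\begin{enumerate}
\item $(*)_{\aleph_0}$ holds.
\item $(*)_\lambda$ holds if $\lambda^{\aleph_0}>\lambda^+$ and fails if $\lambda^{\aleph_0}=\lambda$.
\item $(*)_{\aleph_1}$ holds if and only if either $2^{\aleph_0}>\aleph_2$, or $2^{\aleph_0}=\aleph_2$ and there is a weak Kurepa tree.
\item Under GCH, $(*)_\lambda$ fails for every uncountable $\lambda$.
\end{enumerate}
\end{thm}
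\begin{proof}
A class as in $(*)_\lambda$ has a model in $\lambda^+$, so for the positive statements it suffices to rule out maximal models in $\lambda^+$. Thus (1) follows from Theorem \ref{nostab}. Part (2) follows from Theorem \ref{noap}(3) and from Theorem \ref{example} with $\theta=\omega$.

For (3), the cases $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}>\aleph_2$ are covered by (2). Assume $2^{\aleph_0}=\aleph_2$. If there is a weak Kurepa tree, apply Theorem \ref{nostab}. Suppose that there is none. Write ${}^{<\omega_1}2$ as the union of an increasing $\omega_2$-chain of subtrees of cardinality $\aleph_1$. Every cofinal branch lies in one of these subtrees, and each subtree contains at most $\aleph_1$ such branches. So $2^{\aleph_1}=\aleph_2$, and Theorem \ref{example} applies with $\theta=\omega_1$.

For (4), if $\cf\lambda>\omega$ then $\lambda^{\aleph_0}=\lambda$ and (2) applies. Otherwise take $\theta=\omega_1<\lambda$. We have $\lambda^\theta\le2^\lambda=\lambda^+$. A tree of height $\omega_1$ with at most $\lambda$ nodes is a union of sets $T_n$, $n<\omega$, each of cardinality less than $\lambda$. A cofinal branch meets some $T_n$ in an uncountable set, and this set determines the branch. So there are at most $\sum_n2^{|T_n|}\le\lambda$ cofinal branches, and Theorem \ref{example} applies again.
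\end{proof}

\begin{remark}
Assuming the consistency of an inaccessible cardinal, $(*)_{\aleph_1}$ is independent of $\mathrm{ZFC}+2^{\aleph_0}=\aleph_2$. After adding $\aleph_2$ Cohen reals to a model of GCH, the tree ${}^{<\omega_1}2$ of the ground model is a weak Kurepa tree. In Mitchell's model \cite{mitchell}, $2^{\aleph_0}=\aleph_2$ and there is no weak Kurepa tree. In particular, the assumption $\lambda^+<2^{\aleph_0}$ of \cite[3.12]{may} cannot be weakened to $\lambda<2^{\aleph_0}$ in ZFC.
\end{remark}

We finish with the two ranges of cardinals that our arguments do not settle.

\begin{question}\label{q}\
\begin{enumerate}
\item Suppose that $\lambda\ge\aleph_2$, that $\lambda^{\aleph_0}=\lambda^+$, and that no $\theta$ satisfies the hypotheses of Theorem \ref{example}. Does $(*)_\lambda$ hold?
\item Suppose that $\lambda^{\aleph_0}=\lambda$. Must a $(<\lambda^+,\lambda)$-local AEC that admits intersections, is stable in $\lambda$ and has no maximal model in $\lambda$ have a model in $\lambda^{++}$?
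\end{enumerate}
\end{question}

\end{document}
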